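\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\Ap}{\mathcal{A}_{p(\cdot),\infty}}
\newcommand{\Am}{\mathscr{A}_{p(\cdot),\infty}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

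\title{\bf\Large Variable Muckenhoupt $A_\infty$ Weights: the Optimal Class
of Exponents and the Sharp Reverse H\"older Inequality
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 46E30; Secondary 42B25, 42B35.\endgraf
{\it Key words and phrases}. Muckenhoupt weight, variable Lebesgue space,
reverse H\"older inequality, log-H\"older continuity, matrix weight.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract:}\quad
For log-H\"older continuous exponents, Yang, Yuan and Zeng proved that
$w\in\Ap$ if and only if $w^\pp\in A_\infty$, and obtained a reverse H\"older
inequality whose gain of integrability is exponentially small in $[w]_{\Ap}$.
We give the optimal form of both results. We first show that the equivalence
holds for all weights if and only if the oscillation of $\pp$ satisfies an
explicit exponential integrability condition, which allows discontinuous
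exponents. Then, for log-H\"older continuous exponents, we prove the reverse
H\"older inequality with constant $2$ and gain $c[w]_{\Ap}^{-p_+}$, and show
that this order is sharp for each such exponent. The inequality survives
qualitatively in the larger class, but it can fail for exponents for which the
maximal operator is bounded. Finally, we pass to matrix weights.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

All functions below are defined on $\R^n$, and the edges of all cubes are
parallel to the axes.

The $A_p$ weights come from Muckenhoupt's study \cite{m72} of the
Hardy--Littlewood maximal operator $\cM$, and the reverse H\"older inequality has
been central to their theory since Coifman and Fefferman \cite{cf74}. Its sharp
form is due to Hyt\"onen and P\'erez \cite{hp13}: the gain of integrability of an
$A_\infty$ weight is at least a multiple of the reciprocal of its Fujii--Wilson
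constant. For log-H\"older continuous exponents, written $\pp\in LH$, the
corresponding weights $\mathcal A_\pp$ were introduced in \cite{cdh11,cfn12}.
Lerner \cite{l05} showed that $\cM$ can be bounded on $L^\pp$ for discontinuous
$\pp$; criteria for this boundedness that assume no continuity can be found in
\cite{d05,l26} and, with weights, in \cite{gor26}.

Let $\mathcal P_0$ be the set of measurable $p:\R^n\to(0,\infty)$ with $p_->0$,
where $p_-(E)$ and $p_+(E)$ are the essential infimum and supremum over $E$ and
$p_\pm:=p_\pm(\R^n)$. Put
$$\rho(f):=\int_{\R^n}|f(x)|^{p(x)}dx,\qquad
\|f\|_\pp:=\inf\{\lambda>0:\rho(f/\lambda)\le1\},\qquad
\av f{\pp,Q}:=\frac{\|f\one_Q\|_\pp}{\|\one_Q\|_\pp}.$$
We write $f_Q:=\fint_Qf$. In particular, $p_Q$ is the \emph{arithmetic} mean of
$\pp$. A \emph{weight} is a measurable function that is positive and finite
almost everywhere. Yang, Yuan and Zeng \cite{yyz26} introduced the following class.

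\begin{definition}
A weight $w$ belongs to $\Ap$ if $\log w\in L^1_{\rm loc}$ and
$$[w]_{\Ap}:=\sup_Q\av w{\pp,Q}\,e^{-(\log w)_Q}<\infty.$$
For $\pp\equiv1$ this is the class $A_\infty$.
\end{definition}

For $\pp\in\mathcal P_0\cap LH$, they proved
\cite[Theorems 2.14 and 2.50]{yyz26} that
\begin{equation}\label{equiv}
w\in\Ap\iff w^\pp\in A_\infty,
\end{equation}
and that these conditions are equivalent to the reverse H\"older inequality
\begin{equation}\label{RH}
\av w{r\pp,Q}\le C\av w{\pp,Q}<\infty\quad\text{for all cubes }Q,
\end{equation}
with some $r>1$. In their quantitative version \cite[Theorem 2.47]{yyz26},
$$r-1=\Big(C_1[w]_{\Ap}^{A_1}2^{C_2[w]_{\Ap}}\Big)^{-1}
\quad\text{and}\quad C\sim[w]_{\Ap}^{A}.$$
Earlier, Cruz-Uribe and Penrod \cite[Theorem 1.1]{cp24} had proved \eqref{RH} in
the smaller class $\mathcal A_\pp$, where $p_-\ge1$, with $r-1$ of order
$[w]_{\mathcal A_\pp}^{-(1+2C_\infty p_+/(p_\infty p_-))p_+}$ and with $C$ a
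multiple of a power of $[w]_{\mathcal A_\pp}$. Their inequality is a main tool in
\cite{np25}. Two questions arise: for which exponents is \eqref{equiv} true, and
what are the best $r$ and $C$ in \eqref{RH}? The first is answered by the
following class.

\begin{definition}
For a cube $Q$ with edge length $l(Q)$ and for $x\in Q$, let
$$\Theta_Q(x):=\Big(e+|x|+\frac1{l(Q)}\Big)^{|p(x)-p_Q|}.$$
We write $\pp\in ELH$ if $0<p_-\le p_+<\infty$ and
$\sup_Q\fint_Q\Theta_Q^t<\infty$ for every $t\in(0,\infty)$.
\end{definition}

Log-H\"older continuity makes $\Theta_Q$ uniformly bounded, whereas $ELH$ only
asks for uniform bounds on its moments. For example,
$2+\sin\log\log(e+|\log|x||)$ belongs to $ELH$, although it has no limit at the
origin or at infinity.

We prove that \eqref{equiv} holds for all weights \emph{if and only if}
$\pp\in ELH$, and that for these exponents \eqref{RH} also characterizes $\Ap$.
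For $\pp\in LH$, we prove \eqref{RH} with
$$r-1=c[w]_{\Ap}^{-p_+}\quad\text{and}\quad C=2,$$
and even with a Fujii--Wilson type constant in place of $[w]_{\Ap}$. The order of
$r-1$ is optimal for each $\pp\in LH$. We also show that this rate does not extend
to $ELH$, and that the boundedness of $\cM$ on $L^\pp$ does not guarantee
\eqref{RH} at all. We do not determine all exponents for which the single
implication from $w\in\Ap$ to \eqref{RH} holds.

Several ingredients come from earlier work. Lemma \ref{G} is a form of
Berezhnoi's property $\mathcal G$ \cite{b99}, which is known for $LH$ exponents
(see \cite[Section 7.3]{dhhr} and \cite[Theorem C]{n24}). The decay of norms over
Calder\'on--Zygmund level sets was used in the unweighted setting by Diening
\cite{d05}; see also \cite{l26}. The mean oscillation bound \eqref{MO} below is the
Nakai--Yabuta condition for multipliers of $\BMO$ \cite{ny85}, which Lerner
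\cite{l05} brought into this subject. Our examples use his iterated logarithms and
his argument for bounding $\cM$.

The article is arranged as follows. Section \ref{scalar} treats scalar weights.
Subsection \ref{s1} characterizes the exponents satisfying \eqref{equiv} (see
Theorem \ref{T1}). Subsection \ref{s2} contains the reverse H\"older inequalities
(see Theorems \ref{T2} and \ref{T3}) and the sharpness (see Proposition
\ref{sharp}). Subsection \ref{s3} gives the examples (see Theorem \ref{T4}).
Section \ref{matrix} treats matrix weights (see Theorem \ref{T5}).

We close with some notation. We abbreviate $\|f\|:=\|f\|_\pp$ and
$\av fQ:=\av f{\pp,Q}$, so that $\av w{r\pp,Q}=\av{w^r}Q^{1/r}$. The cube with
center $c$ and edge length $l$ is $Q(c,l)$, the family of dyadic subcubes of $Q$
(including $Q$) is $\cD(Q)$, and $V(E):=\int_EV$. We put
$\|b\|_*:=\|b\|_{\BMO}+|b_{Q(0,1)}|$. The notation $f\lesssim g$ stands for
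$f\le Cg$, and $f\sim g$ for two such inequalities. Constants may depend on $n$ and
$\pp$, and never on the cubes. Any dependence on a weight is indicated.

\section{Variable Scalar Weights}\label{scalar}

We first collect the estimates used in all three subsections. Recall that
$\pp\in LH$ means that
$$|p(x)-p(y)|\le\frac{C_0}{\log(1/|x-y|)}\ \text{ if }|x-y|<\tfrac12,
\qquad|p(x)-p_\infty|\le\frac{C_\infty}{\log(e+|x|)}.$$
We use the following classical facts (see \cite[Section 7.3]{g14}). A weight $V$
is in $A_\infty$ if and only if it satisfies a reverse H\"older inequality. In
that case $\log V\in\BMO$, $V^r\in A_\infty$ for some $r>1$, and
$V(E)/V(Q)\lesssim(|E|/|Q|)^\eta$ for $E\subset Q$ and some $\eta>0$. The
constants depend only on $n$ and an upper bound for $[V]_{A_\infty}$.

\begin{lemma}\label{basic}
Let $0<p_-\le p_+<\infty$.
\begin{itemize}
\item[\rm(i)] If $0<\|f\|<\infty$ and $f=0$ outside $E$, then $\rho(f/\|f\|)=1$,
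and $\rho(f)$ lies between $\|f\|^{p_-(E)}$ and $\|f\|^{p_+(E)}$.
\item[\rm(ii)] $\|\,|f|^{1-\theta}|g|^\theta\|\le\|f\|^{1-\theta}\|g\|^\theta$ for
$\theta\in(0,1)$.
\item[\rm(iii)] If the $f_j$ have disjoint supports, then
$\sum\|f_j\|^{p_+}\le\|\sum f_j\|^{p_+}$ and $\|\sum f_j\|^{p_-}\le\sum\|f_j\|^{p_-}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the continuity of $\lambda\mapsto\rho(f/\lambda)$, and (ii)
from H\"older's inequality applied to $\rho$. For (iii), normalize the right-hand
side to be $1$ and sum $\|f_j\|^{p_+}\le\rho(f_j)\le\|f_j\|^{p_-}$.
\end{proof}

For $x\in Q$, define
$$\varphi_Q(x):=\log\Big(e+|x|+\frac1{l(Q)}\Big),\qquad
\varphi(Q):=\sup_Q\varphi_Q,\qquad\xi_Q(x):=1+\frac{l(Q)}{e+|x|}.$$
Directly from these definitions,
\begin{equation}\label{geom}
\varphi(Q)\le\varphi_Q+\log(\sqrt n\,\xi_Q),\qquad
|\log l(Q)-\log\xi_Q|\le\varphi_Q,\qquad
\fint_Q\xi_Q^\beta\le C_\beta\quad(0\le\beta<n).
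\end{equation}
Joining $Q$ to $Q(0,1)$ by a chain of $O(\varphi(Q))$ cubes, in which consecutive
cubes are nested and of comparable size, gives the standard estimate
\begin{equation}\label{bmo}
|b_Q|\lesssim\varphi(Q)\|b\|_*.
\end{equation}

\begin{lemma}\label{ELH}
We have $\mathcal P_0\cap LH\subset ELH$. If $\pp\in ELH$, then the following hold
for all cubes $Q$.
\begin{itemize}
\item[\rm(i)] For $b\in\BMO$,
$\fint_Q|pb-p_Qb_Q|+\fint_Q|b/p-b_Q/p_Q|\lesssim\|b\|_*$, and
\begin{equation}\label{MO}
\varphi(Q)\fint_Q|p-p_Q|\lesssim1.
\end{equation}
\item[\rm(ii)] $\|\one_Q\|\sim|Q|^{1/p_Q}$, and there are $0<s_0<s_1<\infty$,
depending only on $\pp$, such that, for all $f$,
$$\Big(\fint_Q|f|^{s_0}\Big)^{1/s_0}\lesssim\av fQ
\lesssim\Big(\fint_Q|f|^{s_1}\Big)^{1/s_1}.$$
In particular, $e^{(\log w)_Q}\lesssim\av wQ$ for weights $w$, and
$\|\one_Q\|\lesssim\|\one_R\|$ if $R$ is a dyadic child of $Q$.
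\end{itemize}
\end{lemma}

\begin{proof}
Let $\pp\in LH$ and $x\in Q$. The local condition bounds
$|p(x)-p_Q|\log(e+1/l(Q))$. Since $e+|x|\le\sqrt n(e+|y|)\xi_Q(y)$ for $y\in Q$,
the condition at infinity gives
$$|p(x)-p_Q|\log(e+|x|)\le C_\infty+\fint_Q|p(y)-p_\infty|\log(e+|x|)\,dy
\lesssim1+\fint_Q\log\xi_Q\lesssim1.$$
Thus $\Theta_Q\lesssim1$, and $\pp\in ELH$.

Now let $\pp\in ELH$. By \eqref{geom},
$\varphi(Q)|p-p_Q|\le\log\Theta_Q+p_+\log(\sqrt n\xi_Q)$, which gives \eqref{MO}.
The rest of (i) follows from \eqref{bmo} and
\begin{equation}\label{mult}
|pb-p_Qb_Q|\le p_+|b-b_Q|+|b_Q||p-p_Q|,
\end{equation}
together with the analogous inequality for $1/p$.

For (ii), let $\sigma:=|Q|^{1-p/p_Q}$, so that
$\rho(|Q|^{-1/p_Q}f\one_Q)=\fint_Q|f|^p\sigma$. By \eqref{geom},
$$\sigma\le\Theta_Q^{n/p_-}\xi_Q^{n(1-p_-/p_+)}\quad\text{and}\quad
\sigma^{-1}\le\Theta_Q^{n/p_-}\xi_Q^{np_+/p_-}.$$
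By H\"older's inequality, $\fint_Q(\sigma^{1+\delta}+\sigma^{-\delta})\lesssim1$
for some $\delta=\delta(\pp)>0$. Jensen's inequality gives $\fint_Q\sigma\ge1$.
Hence $\|\one_Q\|\sim|Q|^{1/p_Q}$. With $\theta:=\delta/(1+\delta)$, H\"older's
inequality also gives
$$\Big(\fint_Q|f|^{\theta p}\Big)^{1/\theta}\lesssim\fint_Q|f|^p\sigma
\lesssim\Big(\fint_Q|f|^{p/\theta}\Big)^\theta.$$
Take $s_0:=\theta p_-$ and $s_1:=p_+/\theta$. Since
$|f|^{s_0}\le1+|f|^{\theta p}$ and $|f|^{p/\theta}\le1+|f|^{s_1}$, the two
estimates follow by homogeneity. For the last assertions, use Jensen's inequality
and take $f=\one_R$, respectively.
\end{proof}

Let $d(Q):=1+\dist(0,Q)$, and call $Q$ \emph{local} if $l(Q)\le d(Q)$. Subcubes of
local cubes are local, and so are all cubes with $l(Q)\le1$. On a local cube
$\xi_Q\le2$, and so $\varphi_Q=\varphi(Q)+O(1)$.

If $Q$ is not local, let $\cW(Q)$ be its finite partition into maximal local cubes
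of $\cD(Q)$. The parent of $P\in\cW(Q)$ is not local, so $l(P)\sim d(P)\ge1$ and
$\varphi(P)=\log d(P)+O(1)$. In particular, $\cW(Q)$ contains boundedly many cubes
of each size, and
\begin{equation}\label{whit}
\sum_{P\in\cW(Q)}(|P|/|Q|)^\eta\le C_\eta\qquad(\eta>0).
\end{equation}

\begin{lemma}\label{split}
Let $0<p_-\le p_+<\infty$. Then $\pp\in ELH$ if and only if, for all
$t,\varepsilon>0$,
\begin{align}
\fint_Qe^{t\varphi(Q)|p-p_Q|}&\le C_t&&\text{for local }Q,\label{E1}\\
e^{t\varphi(P)|p_P-p_Q|}&\le C_{t,\varepsilon}(|Q|/|P|)^\varepsilon
&&\text{for nonlocal }Q\text{ and }P\in\cW(Q).\label{E2}
\end{align}
\end{lemma}

\begin{proof}
For local cubes, \eqref{E1} is the defining condition. If $\pp\in ELH$, Jensen's
inequality gives
$d(P)^{(t/\varepsilon)|p_P-p_Q|}\le\fint_P\Theta_Q^{t/\varepsilon}\lesssim|Q|/|P|$,
which is \eqref{E2}. Conversely, $\varphi_Q\le\varphi(P)$ on $P$. Hence \eqref{E1},
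\eqref{E2} and \eqref{whit} give
$\fint_Q\Theta_Q^t\lesssim\sum_P(|P|/|Q|)^{1/2}\lesssim1$ for nonlocal $Q$.
\end{proof}

\subsection{Relationship Between $\Ap$ and $A_\infty$: the Optimal Class}\label{s1}

\begin{theorem}\label{T1}
For $\pp\in\mathcal P_0$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] for every weight $w$, $w\in\Ap$ if and only if $w^\pp\in A_\infty$;
\item[\rm(ii)] $\pp\in ELH$.
\end{itemize}
\end{theorem}

Propositions \ref{P1} and \ref{P2} show that (ii) implies (i), and Proposition
\ref{P3} is the converse.

\begin{proposition}\label{P1}
Let $\pp\in ELH$ and $V\in A_\infty$. Then $w:=V^{1/\pp}\in\Ap$, with a bound
depending only on $n$, $\pp$ and upper bounds for $[V]_{A_\infty}$ and
$|(\log V)_{Q(0,1)}|$.
\end{proposition}

\begin{proof}
By \eqref{bmo} and $V_Q\sim e^{(\log V)_Q}$, we have
$|\log V(Q)|\lesssim\varphi(Q)$. We claim that $\|w\one_Q\|\lesssim V(Q)^{1/p_Q}$.
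If $Q$ is local, H\"older's inequality, the reverse H\"older inequality for $V$ and
\eqref{E1} give
$$\rho\big(V(Q)^{-1/p_Q}w\one_Q\big)
=\frac1{V_Q}\fint_QV\cdot V(Q)^{(p_Q-p)/p_Q}\lesssim1.$$
If $Q$ is not local and $P\in\cW(Q)$, then this and \eqref{E2} give
$$\|w\one_P\|\lesssim V(P)^{1/p_P}\lesssim(|Q|/|P|)^\varepsilon V(P)^{1/p_Q}
\lesssim(|P|/|Q|)^{\eta/p_+-\varepsilon}V(Q)^{1/p_Q}.$$
Take $\varepsilon<\eta/p_+$ and use Lemma \ref{basic}(iii) and \eqref{whit} to
obtain the claim. By Lemma \ref{ELH},
$\av wQ\lesssim V_Q^{1/p_Q}\lesssim e^{(\log V)_Q/p_Q}\sim e^{(\log w)_Q}$.
\end{proof}

The other inclusion is harder. The hypothesis on a cube $Q$ controls
$(w/\|w\one_Q\|)^\pp$ rather than $w^\pp$, and the ratio of these two functions is
not essentially constant on $Q$. We distinguish chains of stopping cubes whose
sizes decrease slowly from those whose sizes decrease fast.

\begin{proposition}\label{P2}
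Let $\pp\in ELH$ and $w\in\Ap$. Then $V:=w^\pp\in A_\infty$, with a bound depending
only on $n$, $\pp$ and upper bounds for $[w]_{\Ap}$ and $|(\log w)_{Q(0,1)}|$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on the quantities just listed. By Lemma
\ref{ELH}(ii), $w^{s_0}\in A_\infty$ and $\av wQ\sim e^{(\log w)_Q}$. So
$\log w\in\BMO$ and, by Lemma \ref{ELH}(i), $b:=\log V\in\BMO$ and
$b_Q=p_Q(\log w)_Q+O(1)$. Put
$$L(Q):=\log\|w\one_Q\|\quad\text{and}\quad\mu(Q):=|Q|e^{b_Q}.$$
Then
\begin{equation}\label{L1}
\mu(Q)\sim e^{p_QL(Q)}\quad\text{and}\quad|L(Q)|\lesssim\varphi(Q).
\end{equation}
Each dyadic child $R$ of $Q$ satisfies
$\|w\one_R\|\sim\|\one_R\|e^{(\log w)_R}\gtrsim\|w\one_Q\|$. Applying this to a
sibling of $R$ and using Lemma \ref{basic}(iii), we also get
$\|w\one_R\|\le(1-c)\|w\one_Q\|$ for some $c>0$. Thus
\begin{equation}\label{L2}
L(Q)-L(R)\sim\log(|Q|/|R|)\qquad(R\in\cD(Q)).
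\end{equation}

We must show that $V(Q)\lesssim\mu(Q)$. Suppose this is known for local cubes. For
nonlocal $Q$, by \eqref{L1}, \eqref{E2} and \eqref{L2}, there is $\eta>0$ such that
$$V(Q)\lesssim\sum_{P\in\cW(Q)}e^{p_PL(P)}
\lesssim\sum_P(|Q|/|P|)^{\eta/2}e^{p_QL(P)}
\lesssim\mu(Q)\sum_P(|P|/|Q|)^{\eta/2}\lesssim\mu(Q).$$
So we fix a local cube $Q_*$ and work in $\cD(Q_*)$.

\emph{Step 1: stopping cubes.} Let
$\psi(R):=\varphi(Q_*)+\log(l(Q_*)/l(R))$. This increases as $R$ shrinks. Clearly
$\varphi(R)\le\psi(R)$. Since $Q_*$ is local, $\varphi(Q_*)\le\varphi(R)+C$ and
$l(Q_*)/l(R)\le e^{2\varphi(R)}$. Hence $\psi\sim\varphi$ on $\cD(Q_*)$.

For $Q\in\cD(Q_*)$, let $g_Q:=|b-b_Q|+\psi(Q)|p-p_Q|$. By \eqref{MO},
$\fint_Qg_Q\le\Lambda/2$ for a constant $\Lambda$. Let $\cS_1(Q)$ consist of the
maximal $R\in\cD(Q)$ with $\fint_Rg_Q>\Lambda$, and let $E_Q$ be the part of $Q$
they leave uncovered. Then $|E_Q|\ge|Q|/2$, $g_Q\le\Lambda$ almost everywhere on
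$E_Q$, and
\begin{equation}\label{stop}
|b_R-b_Q|+\psi(Q)|p_R-p_Q|\le\Lambda':=2^n\Lambda\qquad(R\in\cS_1(Q)).
\end{equation}
Define $\cS_0(Q):=\{Q\}$, $\cS_{j+1}(Q):=\bigcup_{R\in\cS_j(Q)}\cS_1(R)$ and
$\cS(Q):=\bigcup_j\cS_j(Q)$. The sets $E_R$, $R\in\cS(Q)$, partition $Q$ up to a
null set. Hence
\begin{equation}\label{sum}
V(Q)\sim\sum_{R\in\cS(Q)}\mu(R).
\end{equation}
On $E_R$ we have $|L(Q)||p-p_R|\lesssim\psi(R)|p-p_R|\le\Lambda$. Therefore the
identity $\int_QVe^{-L(Q)p}=1$ and \eqref{L1} yield
\begin{equation}\label{H}
\sum_{R\in\cS(Q)}\mu(R)e^{L(Q)(p_Q-p_R)}\lesssim\mu(Q).
\end{equation}
It remains to remove the exponential factor.

\emph{Step 2: slow chains.} We claim that there is $T\in\mathbb N$ such that, for
all $Q\in\cD(Q_*)$,
\begin{equation}\label{slow}
\sum_{R\in\cS_T'}\mu(R)\le\frac{\mu(Q)}4,\quad\text{where }\
\cS_j':=\{R\in\cS_j(Q):\psi(R)\le(1+1/T)\psi(Q)\}.
\end{equation}
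The constants in this step do not depend on $T$. Put
$$X_R:=L(Q)(p_R-p_Q),\qquad\nu(R):=\mu(R)e^{-X_R},\qquad
a_j:=\sum_{R\in\cS'_j}\nu(R).$$
If $j\le i\le T$, each $R\in\cS_i'$ lies in some $P\in\cS_j'$. By \eqref{L2} and
\eqref{stop},
$$|L(P)-L(Q)|\,|p_P-p_R|\lesssim\frac{\psi(Q)}T\cdot\frac{T\Lambda'}{\psi(Q)}=\Lambda'.$$
So \eqref{H}, applied to each $P\in\cS_j'$, gives $\sum_{i=j}^Ta_i\le Ka_j$ with a
constant $K>1$. These tail sums thus decrease at least by the factor $1-1/K$ at
each step, and $a_T\le Ke^{-T/K}\mu(Q)$. Consequently, the cubes with
$X_R\le T/(2K)$ contribute at most $Ke^{-T/(2K)}\mu(Q)$ to \eqref{slow}.

For the other cubes, let $t:=2K(\Lambda'+1)$. By \eqref{stop} and Jensen's
inequality,
$$\frac{\mu(R)}{\mu(Q)}\le e^{\Lambda'T}\frac{|R|}{|Q|}
\le e^{-T}e^{tX_R}\frac{|R|}{|Q|}
\le\frac{e^{-T}}{|Q|}\int_Re^{t|L(Q)||p-p_Q|}.$$
These cubes are disjoint, so by \eqref{L1} and \eqref{E1} they contribute at most
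$Ce^{-T}\mu(Q)$. Taking $T$ large proves \eqref{slow}. We now fix $T$.

\emph{Step 3: fast chains.} For $R\in\cS_j(Q)$, let
$Q=R_0\supset\cdots\supset R_j=R$ be its chain of stopping cubes. If $j=mT$, let
$J(R)$ be the number of $i\in\{0,\dots,m-1\}$ with
$\psi(R_{(i+1)T})>(1+1/T)\psi(R_{iT})$. Put $\theta:=e^{-\Lambda'T}/4$. By
\eqref{slow} and $\sum_{R\in\cS_T(Q)}\mu(R)\le e^{\Lambda'T}\mu(Q)$,
$$\sum_{R\in\cS_{mT}(Q)}\theta^{J(R)}\mu(R)\le2^{-m}\mu(Q)$$
holds for $m=1$, and then for all $m$ by iteration. Define $\gamma>0$ by
$\theta^\gamma=2/3$. Call $R\in\cS_{mT}(Q)$ \emph{bad} if $m\ge8$ and
$J(R)\le\gamma m$. Then
\begin{equation}\label{bad}
\sum_{R\text{ bad}}\mu(R)\le\sum_{m\ge8}(3/4)^m\mu(Q)\le\mu(Q)/2.
\end{equation}
If $R\in\cS_j(Q)$ lies in no bad cube, then
$\psi(R_i)\ge(1+1/T)^{\gamma(\lfloor i/T\rfloor-8)}\psi(Q)$ for $i\le j$. So, by
\eqref{stop},
$$|L(Q)||p_Q-p_R|\lesssim\sum_{i<j}\frac{\psi(Q)}{\psi(R_i)}\lesssim1.$$
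By \eqref{H}, the sum of $\mu(R)$ over all such $R$ is at most $K'\mu(Q)$, with a
constant $K'$. Let
$$A_k:=\sup_{Q\in\cD(Q_*)}\frac1{\mu(Q)}\sum_{j\le k}\sum_{R\in\cS_j(Q)}\mu(R),$$
which is finite by \eqref{stop}. The last estimate and \eqref{bad} give
$A_k\le K'+A_k/2$. Thus $A_k\le2K'$ for all $k$, and \eqref{sum} gives
$V(Q_*)\lesssim\mu(Q_*)$.
\end{proof}

\begin{proposition}\label{P3}
If $\pp\in\mathcal P_0$ satisfies Theorem \ref{T1}{\rm(i)}, then $\pp\in ELH$.
\end{proposition}

\begin{proof}
\emph{Step 1: $p_+<\infty$.} Otherwise, choose distinct density points of the sets
$\{p>k\}$. After passing to a subsequence, we obtain disjoint cubes $Q_k$ and sets
$E_k\subset Q_k\cap\{p>k\}$ with $|E_k|=|Q_k|/2$. The weight
$w:=\exp(\one_{\bigcup E_k})$ satisfies $1\le w\le e$ and so lies in $\Ap$. But the
$A_\infty$ ratio of $w^\pp$ on $Q_k$ is at least $e^{k/2}/2$, a contradiction.

\emph{Step 2: a uniform bound.} For real $b\in L^1_{\rm loc}$, put
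$\osc_Q^+b:=\operatorname{ess\,sup}_Qb-b_Q$ and
$$\Phi_Q(b):=e^{-(pb)_Q}\fint_Qe^{pb}+e^{-(b/p)_Q}\av{e^{b/p}}Q,\qquad
\Phi(b):=\sup_Q\Phi_Q(b).$$
If $\sup_Q\osc^+_Qb<\infty$, then $e^b\in\Ap\cap A_\infty$, and the hypothesis gives
$\Phi(b)<\infty$. Moreover, $\Phi_Q(b+g)\le e^{C\|g\|_\infty}\Phi_Q(b)$, and
$\Phi_Q$ is lower semicontinuous on $L^1(Q)$ by Fatou's lemma.

For $0<a\le A$, let $h_{c,a,A}(x):=\log\frac{a+|x-c|}{A+|x-c|}$. This function $h$
satisfies
$$|\nabla h|\le\frac1a,\qquad-\Big(\frac A{|x-c|}\Big)^{1/2}\le h(x)\le0,\qquad
h(x)-h(y)\le\log\Big(1+\frac{|x-y|}{|y-c|}\Big).$$
It follows that
\begin{equation}\label{osc}
\osc_Q^+h_{c,a,A}\lesssim\min\big\{1,\ l(Q)/a,\ (A/l(Q))^{1/2}\big\}.
\end{equation}
Let $\mathcal T$ consist of the functions $h_{c,l,\sqrt l}$ ($c\in\R^n$, $0<l\le1$)
and $h_{0,\sqrt d,d}+\frac12\log d$ ($d\ge1$). We claim that
\begin{equation}\label{unif}
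\sup_{h\in\mathcal T}\Phi(th)<\infty\quad\text{for each }t>0.
\end{equation}
If not, there is a sequence of functions $h$ of one of the two kinds with
$\Phi(th)\to\infty$. Along it $\|h\|_\infty\to\infty$, so $l\to0$ or $d\to\infty$.
In either case $h\to0$ in $L^1_{\rm loc}$, and the intervals $[a,2A]$ escape to
$0$ or to $\infty$.

We select terms $h_j$, cubes $Q_j$ and numbers $\varepsilon_j>0$ inductively. Write
$B_j:=t(h_1+\dots+h_j)$. Since $B_{j-1}$ is bounded, we can take $h_j$ so far along
the sequence that $\Phi(B_j)>j$, that $[a_j,2A_j]$ is disjoint from the earlier
intervals, and that
$$\|th_j\|_{L^1(Q(0,j))}<2^{-j},\qquad
\|th_j\|_{L^1(Q_i)}<2^{-j}\varepsilon_i\quad(i<j).$$
Then choose $Q_j$ and $\varepsilon_j$ so that $\Phi_{Q_j}>j$ on the ball of radius
$\varepsilon_j$ about $B_j$ in $L^1(Q_j)$. The limit $B:=\lim B_j$ has
$\Phi(B)=\infty$. On the other hand, both $(a_j)$ and $(A_j)$ are lacunary, and
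$l(Q)\in[a_j,A_j]$ for at most one $j$. So \eqref{osc} gives
$\sup_Q\osc_Q^+B<\infty$. This contradiction proves \eqref{unif}.

\emph{Step 3: testing.} From now on, implicit constants may depend on $t$. Let
$b=th$ with $h\in\mathcal T$. Suppose that $s\in\R$ and cubes $P\subset Q$ satisfy
\begin{equation}\label{hyp}
\fint_Q|b-s|\lesssim1\quad\text{and}\quad|b-s|\lesssim1\text{ on }P.
\end{equation}
We have $\fint_Q|pb-(pb)_Q|\le2\Phi(b)\lesssim1$, and hence
$|s|\fint_Q|p-p_Q|\lesssim1$. Thus $(pb)_Q=sp_Q+O(1)$ and $(b/p)_Q=s/p_Q+O(1)$, and
\eqref{unif} gives
\begin{equation}\label{test}
\int_Pe^{s(p-p_Q)}\lesssim|Q|\quad\text{and}\quad
\|e^{s/p}\one_P\|\lesssim e^{s/p_Q}\|\one_Q\|.
\end{equation}

\emph{Step 4: proof of \eqref{E1}.} Let $\sigma_Q:=|Q|\,\|\one_Q\|^{-p}$, which has
mean $1$ on $Q$. For $P=Q$, \eqref{test} becomes
\begin{equation}\label{test2}
\fint_Qe^{s(p-p_Q)}\lesssim1\quad\text{and}\quad
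\fint_Qe^{-s(p-p_Q)/p_Q}\sigma_Q\lesssim1.
\end{equation}
Suppose that $s\log|Q|\ge0$. Since $\log\|\one_Q\|$ has the sign of $\log|Q|$, the
two factors in the second integral are monotone functions of $p(x)$ in the same
direction. Chebyshev's integral inequality then lets us delete $\sigma_Q$.

If $Q=Q(c,l)$ with $l\le1$, this applies to $h=h_{c,l,\sqrt l}$ and
$s=\frac t2\log l$. As $t$ is arbitrary, we obtain
\begin{equation}\label{small}
\fint_Ql(Q)^{-t|p-p_Q|}\le C_t\qquad(l(Q)\le1,\ t>0).
\end{equation}
For these cubes it follows that $\|\one_Q\|\lesssim|Q|^{1/p_Q}$, and then that
$\fint_Q\sigma_Q^{-1}\lesssim1$.

Next, for any $Q$, take $d=d(Q)$, $h=h_{0,\sqrt d,d}+\frac12\log d$ and
$s=\frac t2\log d$. Then $s-t\log2\le b\le s$ on $Q$, so \eqref{test2} holds. If
$l(Q)\ge1$, we delete $\sigma_Q$ as above. If $l(Q)<1$, we delete it by the
Cauchy--Schwarz inequality, which halves the exponent. Hence
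$\fint_Qd(Q)^{t|p-p_Q|}\le C_t$ for all $t$. For local $Q$,
$e^{\varphi(Q)}\lesssim d(Q)\max\{1,1/l(Q)\}$, so this and \eqref{small} give
\eqref{E1}. In particular, $\|\one_P\|\lesssim|P|^{1/p_P}$ for local $P$.

\emph{Step 5: proof of \eqref{E2}.} Let $Q$ be nonlocal and $P\in\cW(Q)$. Use the
last choice of $h$ and $s$, now with $d=d(P)$. Then $b\le s$ everywhere,
$b\ge s-t\log2$ on $P$, and $\osc_Q^+b\lesssim1$. So \eqref{hyp} holds. By Jensen's
inequality, \eqref{test} gives
\begin{equation}\label{test3}
e^{s(p_P-p_Q)}\lesssim|Q|/|P|\quad\text{and}\quad
(e^s|P|)^{1/p_P}\lesssim e^{s/p_Q}\|\one_Q\|.
\end{equation}
For $t=2n$ we have $e^s\sim|P|$, and hence
$\|\one_P\|^2\lesssim|P|^{1/p_Q}\|\one_Q\|$. By Lemma \ref{basic}(iii) and
\eqref{whit},
$$\|\one_Q\|^{p_-}\le\sum_P\|\one_P\|^{p_-}
\lesssim\big(|Q|^{1/p_Q}\|\one_Q\|\big)^{p_-/2}.$$
Thus $\|\one_Q\|\lesssim|Q|^{1/p_Q}$. For general $t$, the second estimate in
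\eqref{test3} now reads $(e^s|P|)^{1/p_P-1/p_Q}\lesssim(|Q|/|P|)^{1/p_Q}$. Use this
and $|P|\gtrsim1$ if $p_P<p_Q$, and the first estimate in \eqref{test3} otherwise.
We get
$$\frac t2|p_P-p_Q|\log d(P)\le C_t+\max\Big\{1,\frac{p_+^2}{p_-}\Big\}\log\frac{|Q|}{|P|}.$$
The coefficient of the last logarithm does not depend on $t$, so \eqref{E2}
follows. By Lemma \ref{split}, $\pp\in ELH$.
\end{proof}

\subsection{The Sharp Reverse H\"older Inequality for $\Ap$}\label{s2}

For a weight $w\in L^\pp_{\rm loc}$, define
$$\cM_Qw:=\sup_{R\in\cD(Q)}\av wR\one_R\quad\text{and}\quad
[w]_{\rm FW}:=\sup_Q\frac{\|\cM_Qw\|}{\|w\one_Q\|}\ge1.$$
For constant $p$, $[w]_{\rm FW}^p$ is the dyadic Fujii--Wilson constant of $w^p$.

\begin{theorem}\label{T2}
Let $\pp\in\mathcal P_0\cap LH$. There are $c,C>0$, depending only on $n$ and $\pp$,
such that every $w\in\Ap$ satisfies $[w]_{\rm FW}\le C[w]_{\Ap}$ and
$$\av w{r\pp,Q}\le2\av w{\pp,Q}$$
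for all cubes $Q$ and all $r\in[1,1+c[w]_{\rm FW}^{-p_+}]$. In particular, the
inequality holds for $1\le r\le1+cC^{-p_+}[w]_{\Ap}^{-p_+}$.
\end{theorem}

The proof rests on the following known property, for which we give a short argument.

\begin{lemma}\label{G}
Let $\pp\in\mathcal P_0\cap LH$, and let $\Omega$ be a union of disjoint cubes $R$.
If $\|f\one_R\|\le\|g\one_R\|$ for each $R$, then
$\|f\one_\Omega\|\lesssim\|g\one_\Omega\|$.
\end{lemma}

\begin{proof}
Let $m(R):=\int_R(e+|x|)^{-2n}dx$ and $\omega:=p_+(R)-p_-(R)$. Since
$m(R)\gtrsim\min\{1,l(R)\}^nd(R)^{-2n}$, the two log-H\"older conditions give
$m(R)^{-\omega}\lesssim1$. For $t\in[0,1]$, either $t^{p_-(R)}\le m(R)$ or
$t^{-\omega}\lesssim1$. Hence $t^{p_-(R)}\le Ct^{p_+(R)}+m(R)$. Normalize
$\|g\one_\Omega\|=1$ and take $t=\|g\one_R\|$. By Lemma \ref{basic}(i),
$\rho(f\one_R)\le C\rho(g\one_R)+m(R)$. Summing gives $\rho(f\one_\Omega)\lesssim1$.
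\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $s:=p_-/2$. By Jensen's inequality,
$\cM_Qw\le[w]_{\Ap}[\cM(w^s\one_Q)]^{1/s}$. The operator $\cM$ is bounded on
$L^{q(\cdot)}$ whenever $q(\cdot)\in LH$ and $q_->1$ \cite[Theorem 3.16]{cf13}.
Taking $q(\cdot)=\pp/s$ gives $F:=[w]_{\rm FW}\lesssim[w]_{\Ap}$.

Fix $Q$ and normalize $\av wQ=1$. For $k\ge0$, let $\Omega_k:=\{\cM_Qw>2^k\}$ and
$a_k:=\|w\one_{\Omega_k}\|$. The set $\Omega_k$ is the union of the maximal
$R\in\cD(Q)$ with $\av wR>2^k$. By maximality and Lemma \ref{ELH}(ii), these cubes
satisfy $\av wR\lesssim2^k$. Also $\cM_Qw=\cM_Rw$ on $R$, so
$\|\one_R\cM_Qw\|\le F\|w\one_R\|$. Two applications of Lemma \ref{G} give
\begin{equation}\label{two}
a_k\lesssim\|2^k\one_{\Omega_k}\|\quad\text{and}\quad
\lambda_k:=\|\one_{\Omega_k}\cM_Qw\|\lesssim Fa_k.
\end{equation}
If $\Omega_k\neq\emptyset$, Lemma \ref{basic}(i) and the summation of a geometric
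series at each point give
$$\sum_{j\ge k}\Big(\frac{\|2^j\one_{\Omega_j}\|}{\lambda_k}\Big)^{p_+}
\le\sum_{j\ge k}\rho\Big(\frac{2^j\one_{\Omega_j}}{\lambda_k}\Big)
\le\frac1{1-2^{-p_-}}\,\rho\Big(\frac{\one_{\Omega_k}\cM_Qw}{\lambda_k}\Big)\lesssim1.$$
With \eqref{two}, this shows that
$\sum_{j\ge k}a_j^{p_+}\lesssim F^{p_+}a_k^{p_+}$. Since $(a_j)$ decreases, there is
an integer $N\sim F^{p_+}$ such that $a_{k+N}\le a_k/2$ for all $k$. Hence
$a_{iN}\le2^{-i}\|\one_Q\|$, and $\bigcap_k\Omega_k$ is a null set.

By Lemma \ref{ELH}(ii) and Lebesgue's differentiation theorem,
$w\lesssim\cM_Qw$ almost everywhere on $Q$. Let $r_0:=1+1/(2N)$. Then
$w^{r_0}\lesssim1$ on $Q\setminus\Omega_0$, and $w^{r_0}\lesssim2^{i/2}w$ on
$\Omega_{iN}\setminus\Omega_{(i+1)N}$. By Lemma \ref{basic}(iii),
$$\av{w^{r_0}}Q^{p_-}\lesssim1+\sum_{i\ge0}2^{-ip_-/2}.$$
Thus $\av{w^{r_0}}Q\le C_1$, where $C_1>2$ depends only on $n$ and $\pp$. Finally,
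let $r=1+\theta(r_0-1)$ with $0\le\theta\le\log2/\log C_1$. Lemma \ref{basic}(ii)
gives $\av{w^r}Q\le C_1^\theta\le2$, and so $\av w{r\pp,Q}\le2$.
\end{proof}

The range of $r$ cannot be improved, apart from the value of $c$, for any
log-H\"older exponent.

\begin{proposition}\label{sharp}
Let $\pp\in\mathcal P_0\cap LH$. For each $\varepsilon\in(0,1/8)$ there is a weight
$w$ with $[w]_{\Ap}\sim[w]_{\rm FW}\sim\varepsilon^{-1/p_+}$ such that
$w\notin L^{r\pp}_{\rm loc}$ for every $r\ge1+2\varepsilon$.
\end{proposition}

\begin{proof}
Choose $x_0$ with $p_0:=p(x_0)\ge p_+-1/\log(1/\varepsilon)$, so that
$\varepsilon^{-1/p_0}\sim\varepsilon^{-1/p_+}$. Put $a:=n(1-\varepsilon)/p_0$ and
$w(x):=\max\{1,(\varepsilon/|x-x_0|)^a\}$. Near $x_0$ we have
$w^{rp(x)}\sim w^{rp_0}$, which is not integrable if $r\ge1+2\varepsilon$. By
Theorem \ref{T2}, it therefore suffices to show that
\begin{equation}\label{A1}
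\av wQ\lesssim\varepsilon^{-1/p_0}\inf_Qw.
\end{equation}
If $\dist(x_0,Q)\ge\min\{\varepsilon,l(Q)\}$, then $\sup_Qw\lesssim\inf_Qw$.
Otherwise, let $\delta:=\min\{\varepsilon,(1+\sqrt n)l(Q)\}$ and $B:=B(x_0,\delta)$.
Then $w=1$ on $Q\setminus B$ and $\inf_Qw\ge(\varepsilon/\delta)^a$. Moreover,
$|Q\cap2B|\gtrsim\delta^n$ and $\delta^{p(x)}\sim\delta^{p_0}$ on $2B$, so
$\|\one_Q\|\gtrsim\delta^{n/p_0}$.

Let $\lambda:=\varepsilon^{-1/p_0}(\varepsilon/\delta)^a\delta^{n/p_0}$. On $B$ we
have $|\log(w/\lambda)|\lesssim\log(1/|x-x_0|)$. Thus, by local log-H\"older
continuity,
$$\rho(w\one_B/\lambda)\sim\int_B(w/\lambda)^{p_0}
=\varepsilon\delta^{-n}\int_B\Big(\frac\delta{|x-x_0|}\Big)^{n(1-\varepsilon)}dx\sim1.$$
So $\|w\one_B\|\sim\lambda$, and \eqref{A1} follows.
\end{proof}

\begin{remark}
Let $\pp\in LH$ with $p_-\ge1$, and let
$[w]_{\mathcal A_\pp}:=\sup_Q|Q|^{-1}\|w\one_Q\|_\pp\|w^{-1}\one_Q\|_{p'(\cdot)}$.
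Jensen's and H\"older's inequalities give $[w]_{\Ap}\lesssim[w]_{\mathcal A_\pp}$.
Hence \cite[Theorem 1.1]{cp24} improves to $r-1=c[w]_{\mathcal A_\pp}^{-p_+}$, with
a constant independent of $w$. This is also sharp: by \eqref{A1} and
$\|\one_Q\|_\pp\|\one_Q\|_{p'(\cdot)}\sim|Q|$, the weights above have
$[w]_{\mathcal A_\pp}\lesssim\varepsilon^{-1/p_+}$.
\end{remark}

The qualitative statement holds throughout $ELH$.

\begin{theorem}\label{T3}
Let $\pp\in ELH$. A weight $w$ belongs to $\Ap$ if and only if \eqref{RH} holds for
some $r>1$ and $C$. In that case $r$ and $C$ can be chosen to depend only on $n$,
$\pp$ and an upper bound for $[w]_{\Ap}$.
\end{theorem}

\begin{proof}
Let $w\in\Ap$. By homogeneity, assume that $(\log w)_{Q(0,1)}=0$. By Proposition
\ref{P2}, $w^\pp\in A_\infty$, and so $w^{r\pp}\in A_\infty$ for some $r>1$. By
Proposition \ref{P1}, $w^r\in\Ap$. Hence
$\av{w^r}Q\lesssim e^{r(\log w)_Q}\lesssim\av wQ^r$. All constants have the stated
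dependence.

Conversely, assume \eqref{RH}. Let $\theta:=s_0/(2s_1)$ and write
$1=\alpha\theta+(1-\alpha)r$. By Lemma \ref{basic}(ii),
$\av wQ\lesssim\av{w^\theta}Q^\alpha\av wQ^{(1-\alpha)r}$, that is,
$\av wQ\lesssim\av{w^\theta}Q^{1/\theta}$. By Lemma \ref{ELH}(ii),
$$\Big(\fint_Qw^{s_0}\Big)^{1/s_0}\lesssim\av wQ
\lesssim\Big(\fint_Qw^{s_0/2}\Big)^{2/s_0}.$$
So $w^{s_0/2}\in A_\infty$, and the last expression is at most
$Ce^{(\log w)_Q}$.
\end{proof}

\subsection{Examples}\label{s3}

We first verify the example from the introduction.

\begin{proposition}
Let $g\in C^1[0,\infty)$ be bounded, with $\inf g>0$ and $\tau g'(\tau)\to0$ as
$\tau\to\infty$. Then $p(x):=g(|\log|x||)$ belongs to $ELH$.
\end{proposition}

\begin{proof}
Integrating $g'$ gives, for every $\varepsilon>0$,
$$(1+\min\{\tau,\tau'\})|g(\tau)-g(\tau')|\le C_\varepsilon+\varepsilon|\tau-\tau'|.$$
Let $R:=\sup_{x\in Q}|x|$ and $\tau_0:=|\log R|$. If $R>2\sqrt n\,l(Q)$, the
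oscillation of $\pp$ on $Q$ is at most $Cl(Q)/(R(1+\tau_0))$, while
$\varphi(Q)\lesssim1+\tau_0+\log(R/l(Q))$. So $\Theta_Q\lesssim1$.

Otherwise, $\varphi_Q(x)\lesssim1+\min\{|\log|x||,\tau_0\}$ and
$\varphi(Q)\lesssim1+\tau_0$. Therefore
$$\varphi_Q(x)|p(x)-g(\tau_0)|\le C_\varepsilon+\varepsilon\log\frac R{|x|},\qquad
\varphi(Q)|p_Q-g(\tau_0)|\lesssim\fint_Q\Big(1+\log\frac R{|x|}\Big)dx\lesssim1.$$
Thus $\Theta_Q(x)\le C_\varepsilon(R/|x|)^\varepsilon$ for every $\varepsilon>0$,
which bounds all the moments.
\end{proof}

The next result shows that $ELH$ cannot be replaced by the boundedness of $\cM$ in
Theorem \ref{T3}. It also shows that $LH$ cannot be replaced by $ELH$ in Theorem
\ref{T2}, even with a larger power in place of $p_+$.

\begin{theorem}\label{T4}
There are Lipschitz exponents $p:\R\to[3/2,2]$ of each of the following two kinds.
\begin{itemize}
\item[\rm(i)] $\cM$ is bounded on $L^\pp$, but some $w\in\Ap$ satisfies \eqref{RH}
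for no $r>1$.
\item[\rm(ii)] $\pp\in ELH$, and there are weights $w_j$ with
$[w_j]_{\Ap}\lesssim\log(e+j)$ for which the best constant in \eqref{RH} with
$r=1+j^{-1/2}$ tends to infinity.
\end{itemize}
\end{theorem}

\begin{proof}
Let $0<\kappa_j\le\kappa\le1/8$ for $j\in\mathbb N$. Choose integers $N_j$ with
$N_{j+1}\ge4N_j$ and $\log N_j\ge e^{3j}$. Put $I_j:=[N_j,2N_j]$,
$\delta_j:=e^{-\kappa_jj}/4$ and $\tau(x):=\dist(x,\mathbb Z+\frac12)$. On $I_j$,
define
$$u:=\min\big\{j,\max\{0,\log(\delta_j/\tau)\}\big\}\quad\text{and}\quad
q:=\frac{4\kappa_ju}{\log N_j}.$$
Let $u=q=0$ elsewhere, and put $p:=2-q$. Then $0\le q\le\kappa$, $qu\le\kappa$, and
$q$ is $16\kappa$-Lipschitz. Implicit constants below are absolute.

For $0<a<1$, the function $e^{au}$ is, on each $I_j$, a truncation of the $A_1$
weight $(\delta_j/\tau)^a$. This and a direct integration give
\begin{equation}\label{cell}
\fint_Ie^{au}\lesssim\frac{\inf_Ie^{au}}{1-a}\quad(|I|\le1),\qquad
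\int_k^{k+1}e^{(1+\kappa_j)u}\lesssim\frac1{\kappa_j}\quad([k,k+1]\subset I_j).
\end{equation}
In particular, $\fint_Ie^{|u-u_I|/2}\lesssim1$ if $|I|\le1$. An interval $I$ meets
at most one $I_j$ with $N_j\ge|I|$, so
\begin{equation}\label{blocks}
\sum_{j:\,I_j\cap I\ne\emptyset}\min\{1,N_j/|I|\}^{1/2}\lesssim1.
\end{equation}

\emph{Step 1: the exponent.} If $|I|\le1$ and $I$ meets $I_j$, then
$\varphi(I)\le2\log N_j+\log(1/|I|)$. So
\begin{equation}\label{q1}
\varphi(I)|q-q_I|\le8\kappa_j|u-u_I|+C\kappa\quad\text{on }I.
\end{equation}
If $|I|>1$ and $I$ meets $I_j$, then
$\varphi(I)\lesssim\max\{1,|I|/N_j\}^{1/2}\log N_j$ and
$\int_{I\cap I_j}q\lesssim\kappa\min\{|I|,N_j\}/\log N_j$. By \eqref{blocks},
\begin{equation}\label{q2}
\varphi(I)q_I\lesssim\kappa,\quad\text{and also}\quad
\varphi_Iq\le8\kappa_ju\ \text{ on }I\cap I_j.
\end{equation}
Suppose that $\kappa_j\to0$. For given $t$, we have $8t\kappa_j\le1/2$ for all but
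finitely many $j$, and $u\le j$ on the exceptional $I_j$. So \eqref{cell},
\eqref{q1} and \eqref{q2} show that $\pp\in ELH$.

In all cases, \eqref{q1} and \eqref{q2} give
$\varphi(I)\fint_I|q-q_I|\lesssim\kappa$. If $\kappa$ is small, $\cM$ is therefore
bounded on $L^\pp$, by the following argument of Lerner \cite{l05}. Let
$\rho(f)\le1$ and $g:=|f|+\one_{Q(0,1)}$. By the theorem of Coifman and Rochberg
\cite{cr80}, $\|\log\cM g\|_{\BMO}\lesssim1$. On $Q(0,1)$ we have
$1\le\cM g\le2+\cM(|f|^p)$, so the weak $(1,1)$ inequality gives
$\|\log\cM g\|_*\lesssim1$. By \eqref{bmo} and \eqref{mult} with $q$ in place of
$p$, $\|q\log\cM g\|_{\BMO}\lesssim\kappa$. For small $\kappa$, the John--Nirenberg
inequality shows that $(\cM g)^{-q}\in A_2$ with an absolute bound. Muckenhoupt's
theorem now yields
$$\rho(\cM f)\le\int(\cM g)^2(\cM g)^{-q}\lesssim\int g^2(\cM g)^{-q}\le\rho(g)\lesssim1.$$

\emph{Step 2: the weights.} For a nonempty $J\subset\mathbb N$ with
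$\kappa_J:=\inf_{j\in J}\kappa_j>0$, let $w:=e^{(1-\kappa_j)u/2}$ on $I_j$ for
$j\in J$, and $w:=1$ elsewhere. We claim that
\begin{equation}\label{wJ}
\av wI\lesssim\kappa_J^{-1}\inf_Iw\quad\text{for all intervals }I.
\end{equation}
If $|I|\le1$, then $\|\one_I\|^{p(x)}\sim|I|$ on $I$, because $\pp$ is Lipschitz.
By \eqref{cell}, $\fint_I(w/\inf_Iw)^2\lesssim\kappa_J^{-1}$, and \eqref{wJ} follows.

If $|I|>1$, then $\inf_Iw=1$ and $\|\one_I\|\ge|I|^{1/2}$. Let
$\lambda:=\min\{|I|,N_j\}$. On $I_j$,
$(w/\sqrt\lambda)^p\le\lambda^{-1}w^2e^{2\kappa_ju}$. Here $w^2e^{2\kappa_ju}$
equals $e^{(1+\kappa_j)u}$ if $j\in J$, and is at most $e^{u/2}$ otherwise. By
\eqref{cell}, $\rho(w\one_{I\cap I_j}/\sqrt\lambda)\lesssim\kappa_J^{-1}$, and hence
$$\rho\big(w\one_{I\cap I_j}/|I|^{1/2}\big)
\lesssim\kappa_J^{-1}\min\{1,N_j/|I|\}^{1/2}.$$
Summing by \eqref{blocks} proves \eqref{wJ}. The same estimate with $w=1$ gives
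$\|\one_{I_j}\|\sim N_j^{1/2}$.

\emph{Step 3: failure of \eqref{RH}.} Let $j\in J$ and $F_j:=\{x\in I_j:u(x)=j\}$.
Then $|F_j|=\frac12N_je^{-(1+\kappa_j)j}$. On $F_j$ we have $w\ge e^{j/4}$ and
$(w/N_j^{1/2})^p\sim N_j^{-1}e^{(1+\kappa_j)j}$. So $\|w\one_{F_j}\|\sim N_j^{1/2}$,
and
$$\av{w^r}{I_j}\gtrsim e^{(r-1)j/4},\quad\text{whereas}\quad
\av w{I_j}\lesssim\kappa_J^{-1}.$$
For (i), take $\kappa_j=\kappa$ small and $J=\mathbb N$. For (ii), take
$\kappa_j=\kappa/\log(e+j)$ with $\kappa=1/8$, and let $w_j$ correspond to
$J=\{j\}$.
\end{proof}

\section{Variable Matrix Weights}\label{matrix}

A \emph{matrix weight} is a locally integrable function $W$ whose values are,
almost everywhere, positive definite $m\times m$ complex matrices. Following
\cite{yyz26}, we write $W\in\Am$ if
$$[W]_{\Am}:=\sup_Q\exp\Big(\fint_Q\log
\big\langle\,|W(\cdot)W^{-1}(y)|_{\rm op}\big\rangle_{\pp,Q}\,dy\Big)<\infty,$$
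where $|\cdot|_{\rm op}$ is the operator norm. The following result sharpens and
extends \cite[Theorem 3.15]{yyz26}.

\begin{theorem}\label{T5}
Let $\pp\in ELH$ and $W\in\Am$. There are $r>1$ and $C$, depending only on $n$,
$\pp$ and $[W]_{\Am}$, such that
$$\big\langle\,|WB|_{\rm op}\big\rangle_{r\pp,Q}
\le C\big\langle\,|WB|_{\rm op}\big\rangle_{\pp,Q}$$
for all cubes $Q$ and all $m\times m$ matrices $B$. If $\pp\in LH$, one can take
$C=2$ and $r=1+c[W]_{\Am}^{-p_+}$, where $c$ depends only on $n$ and $\pp$. This
order of $r-1$ is optimal for each such $\pp$ and each $m$.
\end{theorem}

\begin{proof}
We use the scalar reduction from \cite{yyz26}. Let $B\ne0$ and
$w:=|WB|_{\rm op}$. Since $w(x)\le|W(x)W^{-1}(y)|_{\rm op}\,w(y)$,
$$\log\av wQ-\log w(y)\le\log\big\langle\,|W(\cdot)W^{-1}(y)|_{\rm op}\big\rangle_Q.$$
Averaging over $y\in Q$ gives $[w]_{\Ap}\le[W]_{\Am}$. Now apply Theorems \ref{T3}
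and \ref{T2}. For the optimality, take $W$ to be the identity matrix times the
weight in Proposition \ref{sharp}, after replacing $\pp$ by no other exponent if
$p_-\ge1$. If $p_-<1$, that weight need not be locally integrable, and we argue as
follows.

Let $w$ and $r:=1+2\varepsilon$ be as in Proposition \ref{sharp}, and put
$w_k:=\min\{w,k\}$ for $k\in\mathbb N$. Since $\av{w_k}Q\le\min\{\av wQ,k\}$,
\eqref{A1} holds for $w_k$ as well. So $W_k:=w_kI_m$ is a matrix weight with
$[W_k]_{\Am}\lesssim\varepsilon^{-1/p_+}$ uniformly in $k$. On a cube $Q$ centered
at the singularity of $w$, we have $\av{w_k}{\pp,Q}\le\av w{\pp,Q}<\infty$, while
$\av{w_k}{r\pp,Q}\to\infty$ by monotone convergence. Thus no constant controlled by
$[W]_{\Am}$ is possible once $r-1$ exceeds a fixed multiple of $[W]_{\Am}^{-p_+}$.
\end{proof}

\end{document}
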